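\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\G{{\mathcal G}}
\def\Her{{\mathcal H}}
\def\Z{{\mathbb Z}}
\def\comp{{\mathbb C}}
\def\KK{{\rm K}}
\def\cst{{C${}^*$}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Ordered dimension groups for self-similar maps]
{Ordered dimension groups for self-similar maps and classification of
the gauge actions on the associated $C^*$-algebras}
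\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension group of every self-similar map in which no two
contractions agree on a non-empty open set. If the branch set $B$ is not
empty, the K-groups of the core are $\KK^*(B)[t]$ and the canonical
endomorphism is multiplication by $t$. We also determine the positive
cone. Kajiwara and Watatani had obtained the abstract group for the tent
map. The decomposition rank and the nuclear dimension of the core are
equal to $\dim B$. For $\dim B=0$ this needs a growth condition, which
cannot be omitted but holds for finite branch sets, for affine maps and
under the open set condition. The core is then AF, and the dimension
group with the class of the unit is a complete conjugacy invariant for
the gauge action.
\end{abstract}
\maketitle

\section{Introduction}

Krieger \cite{Kr} attached to a topological Markov shift an ordered group
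with an automorphism, which is the $\KK_0$-group of the AF core of the
Cuntz--Krieger algebra \cite{CK}. It can be written down from the
transition matrix, it classifies the core, and for primitive matrices it
classifies the stabilized gauge action, by the work of Bratteli and
Kishimoto \cite{BK}. In this paper we prove counterparts of these three
facts for self-similar maps with branch points.

Kajiwara and Watatani \cite{KW1} associated a Cuntz--Pimsner algebra
$\O_\gamma$ with a self-similar map
$\gamma=(\gamma_0,\dots,\gamma_{N-1})$ on a compact metric space $K$.
Under finiteness conditions on the branch set $B$, they described the
traces and the ideals of its core $\F$ in \cite{KW2}, \cite{KW3}. In
\cite{KW4} they defined the dimension group of $\gamma$ as the ordered
group $\KK_0(\F)$ with a canonical endomorphism $\beta$. Working under
their Assumption B, they showed that for the tent map it is $\Z[t]$ as an
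abstract group, with $\beta$ acting as $t$, and they expressed it as an
inductive limit for the Sierpinski gasket. The order was not determined
in either case.

We drop Assumption B, and only ask that no two of the $\gamma_i$ agree on
a non-empty open set. Overlaps, periodic branch points and branch sets of
any dimension are allowed. For $B\ne\emptyset$ we show that
\[
 \KK_0(\F)\cong \KK^0(B)[t],\qquad \KK_1(\F)\cong \KK^1(B)[t],
 \qquad \beta=t
\]
(Theorem \ref{thm:K}), and we determine the positive cone (Theorem
\ref{thm:order}). For the tent map, $f\in\Z[t]\setminus\{0\}$ is positive
exactly when $f(1/2)>0$ and the power series $f(t)/(1-2t)$ has no
negative coefficient. For the Sierpinski gasket we obtain
$\KK_0(\F)\cong\Z[t]^3$ and $\KK_1(\F)=0$. The latter corrects the value
given in the arXiv version of \cite{KW4}.

Next we show that the decomposition rank and the nuclear dimension of
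$\F$ are equal to $\dim B$, whatever the dimension of $K$ (Theorem
\ref{thm:dr}). If $\dim B=0$, we assume here that the branching is
\emph{thin} (Definition \ref{def:thin}). This is automatic for finite
$B$, for affine maps and under the open set condition, and an example
shows that it cannot be omitted. Thus for thin branching the core is AF
if and only if $B$ is totally disconnected. In this case every
isomorphism of dimension groups that preserves the class of the unit
comes from a conjugacy of the gauge actions (Theorem \ref{thm:class}).
In particular, under Assumption B the pair $(N,\#B)$ is a complete
invariant both for the core and for the gauge action. The classification
fails as soon as $\dim B=1$ is allowed.

We build on the matrix representations of \cite{KW3}, \cite{KW4} and on
de Castro's embedding of $\O_\gamma$ in the Cuntz algebra \cite{dC}. The
last section adapts methods of Herman--Ocneanu \cite{HO}, Kishimoto
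\cite{Ki} and Evans--Kishimoto \cite{EK} to an endomorphism onto a
non-full corner of a non-simple algebra. Among related work, Hume
\cite{Hu} computed the K-groups of the algebras of rational functions,
and Deeley--Putnam--Strung \cite{DPS} those of orbit-breaking algebras of
local homeomorphisms. Hu and Yang \cite{HY} have results parallel to
Theorems \ref{thm:order} and \ref{thm:dr}, on comparison by ranks,
nuclear dimension and the AF property, for an algebra $E$ with an
embedding $\psi:E\to M_N(E)$ and an ideal $D$ of finite codimension such
that $M_N(D)\subset\psi(D)$. We work with hereditary subalgebras in place
of such an ideal. Systems whose maps do agree on open sets are not
treated here; see \cite{MMS} for their KMS states.

The paper is organized as follows. Section 2 fixes the notation and
discusses thin branching. In Section 3 we filter the finite cores by
representations at the branch set. In Section 4 we calculate the ordered
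K-groups, first in general and then for examples. Section 5 treats the
decomposition rank. In Section 6 we classify the gauge actions.

\section{Self-similar maps and the associated \cst-algebras}

A \emph{self-similar map} on a compact metric space $K$ is a family
$\gamma=(\gamma_0,\dots,\gamma_{N-1})$, $N\ge2$, of proper (that is,
bi-Lipschitz) contractions of $K$ with $K=\bigcup_i\gamma_i(K)$. Put
$\Sigma=\{0,\dots,N-1\}$ and
$\gamma_w=\gamma_{w_1}\circ\cdots\circ\gamma_{w_n}$ for $w\in\Sigma^n$.
Every non-empty open set contains some $\gamma_w(K)$. The covering
dimension $\dim K$ is finite, because the Hausdorff dimension is. The
branch value set, the branch set and the postcritical set are
\begin{align*}
 C&=\{y\mid \gamma_i(y)=\gamma_j(y)\text{ for some }i\ne j\},\\
 B&=\{\gamma_i(y)\mid \gamma_i(y)=\gamma_j(y)\text{ for some }j\ne i\},
 \qquad P=\bigcup_{|w|\ge1}\gamma_w^{-1}(B).
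\end{align*}
We also put $C_n=\bigcup_{|w|<n}\gamma_w^{-1}(C)\subset P$. This is a
finite union of compact sets that embed in $B$, so $\dim C_n\le\dim B$.
Assumption B of \cite{KW4} requires that the $\gamma_i$ have a common
continuous left inverse, that $B$ be finite and that $B\cap P=\emptyset$.

The \emph{path} of $w\in\Sigma^n$ from $y$ is the sequence
$(y,\gamma_{w_n}(y),\gamma_{w_{n-1}w_n}(y),\dots,\gamma_w(y))$. Let
$d_n(y)$ be the number of distinct paths of length $n$ from $y$. It is
equal to $N^n$ off $C_n$. For a function $f$ on $K$ put
\[
 Lf(y)=\sum_{i\in\Sigma}f(\gamma_i(y)),\qquad
 \tilde Lf(y)=\sum_{x\in\{\gamma_0(y),\dots,\gamma_{N-1}(y)\}}f(x).
\]
Then $d_n=\tilde L^n1$, and $(L-\tilde L)f$ depends only on $f|_B$. Let
$\mu$ be the Hutchinson measure with equal weights. It has full support,
and $N^{-n}L^nf\to\int f\,d\mu$ uniformly for continuous $f$. Hence
\begin{equation}\label{eq:equi}
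 \limsup_{n}\,\sup_{K}N^{-n}L^n\chi_Z\le\mu(Z)
 \qquad\text{for closed }Z\subset K.
\end{equation}

\begin{defn}\label{def:thin}
We say that $\gamma$ has \emph{thin branching}, or is \emph{thin}, if
there is $\kappa\in(0,1]$ such that $d_n(y)\ge\kappa N^n$ for all $n$ and
$y$.
\end{defn}

\begin{lemma}\label{lem:thin}
Let $K$ have more than one point. Each of the following implies that
$\gamma$ is thin:
\begin{enumerate}
\item $B\cap P=\emptyset$;
\item $B$ is finite;
\item the open set condition: there is a non-empty open $V\subset K$
whose images $\gamma_i(V)$ are disjoint subsets of $V$;
\item $K\subset{\mathbb R}^m$, and the $\gamma_i$ are distinct and extend
to invertible affine maps.
\end{enumerate}
If $\gamma$ is thin, then $\mu(C_n)=0$ for all $n$.
\end{lemma}

\begin{proof}
In case (1), a path has at most one step that can be made by several
letters. Hence $d_n\ge N^{n-1}$.

In the other cases let $\mathcal Z$ consist, respectively, of the sets
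with at most one point, the closed subsets of $K\setminus V$, and the
intersections of $K$ with proper affine subspaces of its affine hull.
This family is stable under each $\gamma_i^{-1}$, and finitely many of
its members cover $C$. There is $l$ such that every $Z\in\mathcal Z$
misses some $\gamma_w(K)$ with $|w|=l$. (In cases (2) and (4), note that
$\max_{y\in K}{\rm dist}(y,Z)$ has a positive lower bound.) By induction,
at most $(N^l-1)^k$ of the words of length $kl$ satisfy
$\gamma_w(K)\cap Z\ne\emptyset$. So the proportions $\varepsilon_j$ of
words of length $j$ with $\gamma_w(K)\cap C\neq\emptyset$ are summable.
Choose $j_0$ with $\sum_{j\ge j_0}\varepsilon_j\le1/2$. For at least half
of the words of length $n$, the path from $y$ avoids $C$ from time $j_0$
on. Such a path belongs to at most $N^{j_0}$ words, so
$d_n\ge N^{n-j_0}/2$.

For the last assertion take independent uniform letters
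$(i_k)_{k\in\Z}$, and let $(y_k)$ be the unique sequence in $K$ with
$y_k=\gamma_{i_k}(y_{k-1})$. Each $y_k$ has law $\mu$. The numbers
$m_k=\#\{i\mid\gamma_i(y_{k-1})=y_k\}$ form a stationary ergodic
sequence, and $N^{-n}\int d_n\,d\mu$ is the expectation of
$(m_1\cdots m_n)^{-1}$. If $\mu(C)>0$, then almost surely $m_k\ge2$ for
infinitely many $k>0$, and this expectation tends to $0$. So a thin
$\gamma$ has $\mu(C)=0$. Finally
$\mu(\gamma_w^{-1}(C))\le N^{|w|}\mu(C)$.
\end{proof}

\medskip\noindent{\bf Standing assumption.}
From now on, no two of the $\gamma_i$ agree on a non-empty open set.
Equivalently, $C$ is nowhere dense. By Lemma \ref{lem:thin} this holds
for every thin $\gamma$.
\medskip

Some assumption of this kind is needed for a formula in terms of $B$:
listing each map twice changes $B$ into $K$ but does not change the
algebra $\O_\gamma$ below. The assumption implies that $K$ is not a
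point. So two words of some common length have disjoint images, and
therefore $\min_K d_n\to\infty$.

\begin{exam}[\cite{KW1}, \cite{KW4}]\label{ex:basic}
The tent map is given by $\gamma_0(y)=y/2$ and $\gamma_1(y)=1-y/2$ on
$[0,1]$. Here $B=\{1/2\}$ and $P=\{0,1\}$. The Sierpinski gasket map of
\cite{KW4} consists of three similarities of ratio $1/2$, two of them
composed with rotations. Here $B$ consists of the midpoints of the three
sides and $P$ of the three vertices.
\end{exam}

Put $A=C(K)$. The correspondence of $\gamma$ is the space of continuous
functions on $\{(\gamma_i(y),y)\mid i\in\Sigma,\ y\in K\}$, with $A$
acting on the left and on the right through the two coordinates, and with
$(\xi|\eta)(y)=\sum_i\overline{\xi(\gamma_i(y),y)}\eta(\gamma_i(y),y)$.
Its Cuntz--Pimsner algebra \cite{Pi} is $\O_\gamma$. The \emph{core}
$\F=\F_\gamma$ is the fixed point algebra of the gauge action.

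We realize these algebras inside $\O_N=C^*(S_0,\dots,S_{N-1})$. Let
$\U=M_{N^\infty}$ be the core of $\O_N$ and $\tau$ its trace. The coding
map $\Sigma^{\mathbb N}\to K$ embeds $A$ in the diagonal of $\U$, so that
$aS_i=S_i(a\circ\gamma_i)$ and $\tau(a)=\int a\,d\mu$. The correspondence
becomes
\[
 X=\Bigl\{\sum_iS_i\xi_i\Bigm|\xi_i\in A,\ \xi_i(y)=\xi_j(y)
 \text{ whenever }\gamma_i(y)=\gamma_j(y)\Bigr\}.
\]
It contains the isometry $S=N^{-1/2}\sum_iS_i$. Products of subspaces
will mean closed linear spans. By the Stone--Weierstrass theorem $X=ASA$.
The next fact is in \cite{KW1}, \cite{dC} under the finite branch or the
open set condition.

\begin{prop}\label{prop:embed}
The ideal of elements of $A$ acting compactly on $X$ is
$J=C_0(K\setminus B)$. We have $J\subset XX^*$, and
$\O_\gamma\cong C^*(A,X)\subset\O_N$ compatibly with the gauge actions.
\end{prop}

\begin{proof}
If $a,a'\in J$, then $aS_i,a'S_i\in X$ and
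\begin{equation}\label{eq:cov}
 aa'^*=\sum_i(aS_i)(a'S_i)^*.
\end{equation}
So $J$ acts compactly, and the inclusion of $(A,X)$ in $\O_N$ is
covariant on $J$. Conversely, suppose that $(a-T)X=0$ with $a\in A$ and
$T\in XX^*$. Regard $a-T$ as an element of
$\sum S_iAS_j^*=C(K,M_N)$. It vanishes off $C$, hence everywhere. If
$b=\gamma_i(y)=\gamma_j(y)$ with $i\neq j$, then $T(y)$ kills the
difference of the $i$-th and $j$-th basis vectors, so $a(b)=0$. Now apply
the gauge-invariant uniqueness theorem \cite{Ka}: a covariant
representation that is faithful on $A$ and admits a gauge action is
faithful on $\O_\gamma$.
\end{proof}

\begin{defn}[\cite{KW4}]
Let $\beta$ be the endomorphism of $\KK_*(\F)$ induced by
$T\mapsto STS^*$. Any other isometry of degree one for the gauge action
gives the same $\beta$. The \emph{dimension group} of $\gamma$ is
$(\KK_0(\F),\KK_0(\F)_+,\beta)$.
\end{defn}

If $B=\emptyset$, then $\O_\gamma=\O_N$ and $\F=\U$. \emph{In the rest of
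the paper $B\neq\emptyset$.}

\section{Matrix representations of the cores at the branch set}

Put $A_n=\sum_{|u|=|w|=n}S_uAS_w^*=C(K,M_{N^n})\subset\U$. The inclusion
$A_n\subset A_{n+1}$ is $T\mapsto\diag(T\circ\gamma_i)_{i\in\Sigma}$. Put
\[
 \K_n=X^n(X^n)^*,\qquad \F^{(n)}=\K_0+\dots+\K_n\subset A_n,\qquad
 I_n=\overline{\textstyle\sum_{m\ge n}\K_m},
\]
where $\K_0=A$. The \emph{finite cores} $\F^{(n)}$ are \cst-algebras with
dense union in $\F$, and $\F^{(n)}$ acts faithfully on $X^n$ \cite{Pi}.
Each $I_n$ is an ideal of $\F$, generated by $S^nS^{*n}$, and
$\F=\F^{(n)}+I_{n+1}$.

We regard $X^n$ as a submodule of $C(K,\comp^{\Sigma^n})$. Its fiber
$X^n(y)$ consists of the vectors whose $w$-th coordinate depends only on
the path of $w$ from $y$, so it has dimension $d_n(y)$. By a partition of
unity, a closed $C(K)$-module of continuous vector-valued functions is
determined by its fibers. In particular
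\[
 \K_n=\{T\in A_n\mid T(y)\text{ is supported on }X^n(y)
 \text{ for all }y\},
\]
where a matrix is \emph{supported} on a subspace if it equals its
compression to that subspace. Thus $\K_n$ is a full hereditary subalgebra
of $A_n$, and $\K_n|_B$ is a full hereditary subalgebra of
$C(B,M_{N^n})$.

\begin{lemma}\label{lem:rho}
There are $*$-homomorphisms $\rho_k:\F\to C(B,M_{N^k})$ such that
$\rho_k(I_{k+1})=0$ and $\rho_k(T)=T|_B$ for $T\in\F^{(k)}\subset A_k$.
For $k\le n$ we have $\F^{(n)}\cap I_k=\K_k+\dots+\K_n$. For $k<n$ the
map $\rho_k$ induces an isomorphism
\[
 (\F^{(n)}\cap I_k)/(\F^{(n)}\cap I_{k+1})\cong\K_k|_B.
\]
\end{lemma}

\begin{proof}
On the Hilbert module $\bigoplus_{k\ge0}C(B,\comp^{\Sigma^k})$, let
$a\in A$ multiply the $w$-th coordinate by $a\circ\gamma_w$. Let $V_i$ be
the isometry that moves the $w$-th coordinate to the $iw$-th, and let
$\sum S_i\xi_i\in X$ act as $\sum V_i\xi_i$. This is a representation of
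the correspondence. The projection $1-\sum V_iV_i^*$ onto the summand
$k=0$ is killed by $J$, so the representation is covariant by
\eqref{eq:cov}. Let $\rho_k$ be the action of $\F$ on the $k$-th summand.
It has the first two properties.

An element of $\K_k$ that vanishes on $B$ lies in
$X^kJ(X^k)^*\subset\K_{k+1}$. Hence for $k<n$ the kernel of $\rho_k$ on
$\K_k+\dots+\K_n$ is $\K_{k+1}+\dots+\K_n$. The remaining assertions
follow by induction on $k$.
\end{proof}

For $y\in K$, let $\pi_{y,n}$ be the representation of $\F^{(n)}$ on
$X^n(y)$. If $y\in B$, it extends to $\F$ through $\rho_n$. The function
$d_n$ is lower semicontinuous, and $X^n(y)$ is locally constant on each
of its level sets. So Lemma \ref{lem:rho} gives the following.

\begin{lemma}\label{lem:series}
The algebra $\F^{(n)}$ has a finite composition series through $\K_n$
with homogeneous subquotients. The spectrum of each subquotient of $\K_n$
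is a locally closed subset of $K$, parametrized by $y\mapsto\pi_{y,n}$.
The spectrum of each subquotient of $\F^{(n)}/\K_n=\F/I_n$ is a locally
closed subset of $B$, parametrized by $b\mapsto\pi_{b,k}$ for some $k<n$.
If $B\cap P=\emptyset$, then $(\rho_k)_{k<n}$ identifies $\F/I_n$ with
$\bigoplus_{k<n}C(B,M_{N^k})$.\qed
\end{lemma}

For $m\ge n$, the restriction of $\pi_{y,m}$ to $\F^{(n)}$ is the direct
sum, over the paths of length $m-n$ from $y$, of the representations
$\pi_{z,n}$ at their end points $z$. So for $T\in\F^{(n)}$ the functions
$f_k(y)=\Tr\pi_{y,k}(T)$, defined on $B$ for $k<n$ and on $K$ for
$k\ge n$, satisfy $f_m=\tilde L^{m-n}f_n$. With $T$ viewed in $A_n$ we
also have
\begin{equation}\label{eq:trace}
 \Tr T(\cdot)=f_n+\sum_{k<n}L^{n-1-k}(L-\tilde L)f_k .
\end{equation}
Indeed, for $T\in\K_j$ we have $f_k=0$ for $k<j$ and
$f_k=\tilde L^{k-j}f_j$ for $k\ge j$, and the right side telescopes to
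$L^{n-j}f_j$.

\section{Calculation of the ordered K-groups of the cores}

\subsection{General calculation}
We write $\KK^*(B)=\KK_*(C(B))$. For $x\in\KK_*(\F)$ put
\[
 x_k=(\rho_k)_*(x)\in\KK^*(B),\qquad
 \hat x=\sum_{k\ge0}x_kt^k\in\KK^*(B)[[t]].
\]

\begin{lemma}\label{lem:finiteK}
The maps $\rho_0,\dots,\rho_{n-1}$ and the inclusion in $A_n$ induce an
isomorphism $\KK_*(\F^{(n)})\cong\KK^*(B)^n\oplus\KK^*(K)$. The inclusion
$\F^{(n)}\subset\F^{(n+1)}$ induces
\[
 (x_0,\dots,x_{n-1},z)\mapsto
 \Bigl(x_0,\dots,x_{n-1},z|_B,\sum_i\gamma_i^*z\Bigr).
\]
\end{lemma}

\begin{proof}
Filter $\F^{(n)}$ by the ideals $\F^{(n)}\cap I_k$, $0\le k\le n$, and
filter $\bigoplus_{j<n}C(B,M_{N^j})\oplus A_n$ by omitting the summands
with $j<k$. Our homomorphism preserves the filtrations. By Lemma
\ref{lem:rho}, on the subquotients it gives the inclusions
$\K_k|_B\subset C(B,M_{N^k})$ and $\K_n\subset A_n$. The inclusion of a
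full hereditary subalgebra of a separable \cst-algebra is an isomorphism
on K-theory \cite{Br}, so the five lemma gives the first assertion. The
second follows from the form of $\rho_n$ on $\F^{(n)}$ and of the
inclusion $A_n\subset A_{n+1}$.
\end{proof}

\begin{thm}\label{thm:K}
The map $x\mapsto\hat x$ gives isomorphisms
\[
 \KK_0(\F)\cong\KK^0(B)[t]+\Z[t]\,\frac{[1_B]}{1-Nt},\qquad
 \KK_1(\F)\cong\KK^1(B)[t].
\]
They carry $\beta$ to multiplication by $t$, and $[1]$ to $[1_B]/(1-Nt)$.
For $x\in\KK_0(\F)$ we have $x_k=N^k\tau(x)[1_B]$ for large $k$. As
$\Z[t]$-modules,
\[
 \KK_*(\F)\cong\KK^*(B)[t],
\]
with $[1]$ corresponding to the constant polynomial $[1_B]$.
\end{thm}

\begin{proof}
Let $z\in\KK^*(K)$ be the class of a projection or a unitary over $A$.
For long words $w$, its composition with $\gamma_w$ is at distance less
than $1$ from a constant. So for large $m$ the class
$\sum_{|w|=m}\gamma_w^*z$ is a multiple of $[1_K]$ in degree $0$, and is
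zero in degree $1$.

By Lemma \ref{lem:finiteK}, each $x\in\KK_0(\F)$ is therefore represented
by some $(x_0,\dots,x_{n-1},a[1_K])$ with $a\in\Z$, and all such tuples
occur. For this element $\tau(x)=a/N^n$ and
\[
 \hat x=\sum_{k<n}x_kt^k+at^n\,\frac{[1_B]}{1-Nt}.
\]
This gives the range. It also gives injectivity, since $[1_B]$ has
infinite order. The argument for $\KK_1$ is the same with $a=0$. We have
$\rho_0(STS^*)=0$ and $\rho_{k+1}(STS^*)=SS^*\otimes\rho_k(T)$, where
$SS^*\in M_N$ has rank one. Hence $\beta$ is multiplication by $t$.

Finally, choose a point of $B$ and split
$\KK^0(B)=\Z[1_B]\oplus\tilde\KK^0(B)$. The range in degree $0$ is the
direct sum of $\tilde\KK^0(B)[t]$ and the free $\Z[t]$-module on
$[1_B]/(1-Nt)$.
\end{proof}

In particular $\beta$ is always injective, and it is never surjective
when there is a branch point.

\subsection{The positive cone}
For $x\in\KK_0(\F)$ let $r_k(x)(y)\in\Z$ be the rank of $x$ in
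$\pi_{y,k}$. The function $r_k(x)$ is defined on $B$ for all $k$, and on
$K$ for all large $k$. Formula \eqref{eq:trace} computes these functions
recursively from $\hat x$:
\begin{equation}\label{eq:rank}
 r_n(x)+\sum_{k<n}L^{n-1-k}(L-\tilde L)r_k(x)=
 \begin{cases}\rank x_n&\text{on $B$, for all $n$},\\
 N^n\tau(x)&\text{on $K$, for large $n$}.\end{cases}
\end{equation}
For a fixed large $n$, the function $r_n(x)$ is bounded and equals
$N^n\tau(x)$ off $C_n$, and $r_m(x)=\tilde L^{m-n}r_n(x)$ for $m\geq n$.
If $\gamma$ is thin, then Lemma \ref{lem:thin} and \eqref{eq:equi} give
$r_m(x)=N^n\tau(x)d_{m-n}+o(N^m)$. So for thin $\gamma$ and
$\tau(x)\ge0$,
\begin{equation}\label{eq:growth}
 \kappa\tau(x)-o(1)\le N^{-m}r_m(x)\le\tau(x)+o(1)
 \quad\text{uniformly on $K$.}
\end{equation}

We use the following standard general position argument.

\begin{lemma}\label{lem:general}
Let $I$ be a homogeneous ideal of a separable \cst-algebra $E$, with
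spectrum $Y$. Let $p,q$ be projections in a matrix algebra over $E$ such
that $r(\pi)=\rank\pi(p)-\rank\pi(q)$ satisfies $2r(\pi)+2>\dim Y$ for
all $\pi\in Y$. If $q\precsim p$ over $E/I$, then $q\precsim p$ over $E$.
\end{lemma}

\begin{proof}
We may assume $p,q\in E$. Choose $v\in pEq$ with $v^*v-q\in I$. Then
$\pi(v^*v)\ge\pi(q)/2$ off a compact set $Y_0\subset Y$. Locally on $Y$,
the element $v$ is a continuous map into a space of $(a+r)\times a$
matrices, where $r\geq0$. The non-injective matrices form an algebraic
subset of real codimension $2r+2>\dim Y$. On a compact set such a map can
be approximated by one that avoids this subset: factor it approximately
through a piecewise linear map on a polyhedron of dimension at most
$\dim Y$, and translate by a generic small matrix.

Apply this successively, with cut-off functions, on finitely many compact
sets covering $Y_0$, taking each change so small that the injectivity
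already obtained is kept. We get $v'\in v+pIq$ with $\|v'-v\|<1/2$ that
is injective on the range of $q$ at all points of $Y_0$, hence of $Y$.
Then $v'^*v'$ is invertible in every irreducible representation of $qEq$.
So it is invertible, and $q\precsim p$.
\end{proof}

\begin{thm}\label{thm:order}
A non-zero $x\in\KK_0(\F)$ is positive if and only if
\begin{enumerate}
\item[(a)] $r_n(x)>0$ everywhere on $K$ for all large $n$, and
\item[(b)] the image of $x$ in $\KK_0(\F/I_n)$ is positive for every $n$.
\end{enumerate}
If $\gamma$ is thin, then {\rm(a)} can be replaced by $\tau(x)>0$. If
$\dim B\le1$, then {\rm(b)} means that $r_k(x)\ge0$ on $B$ for all $k$.
If $B\cap P=\emptyset$, then {\rm(b)} means that every $x_k$ is the class
of a vector bundle on $B$.
\end{thm}

\begin{proof}
Let $x=[p]$ for a non-zero projection $p$ over $\F^{(n)}$. Then (b) is
clear. Since $\F^{(n)}$ acts faithfully on $X^n$, the non-negative
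function $r_n(x)$ is positive on a non-empty open set, hence on some
$\gamma_w(K)$. So $r_m(x)=\tilde L^{m-n}r_n(x)>0$ for $m\ge n+|w|$.

Conversely, assume (a) and (b). Since $\min d_m\to\infty$, we can write
$x=[p]-[q]$ with projections $p,q$ over $\F^{(n)}$ whose ranks in each
$\pi_{y,n}$ differ by $r_n(x)(y)\ge\dim K$. By (b), after adding the same
identity matrix to $p$ and $q$, we have $q\precsim p$ over
$\F^{(n)}/\K_n$. Lemma \ref{lem:general}, applied along the composition
series of $\K_n$ in Lemma \ref{lem:series}, gives $q\precsim p$ over
$\F^{(n)}$. Thus $x\ge0$.

Since $\tau$ is faithful, a non-zero positive $x$ has $\tau(x)>0$. For
thin $\gamma$ this inequality implies (a) by \eqref{eq:growth}. If
$\dim B\le1$ and all $r_k(x)\ge0$ on $B$, then Lemma \ref{lem:general}
applies along the whole composition series of $\F/I_n$ and gives (b); the
converse is clear. The last assertion follows from Lemma
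\ref{lem:series}.
\end{proof}

\subsection{Tent map case}
Here $\KK_1(\F)=0$ and $\KK_0(\F)=\Z[t]$, with $t^n=[S^nS^{*n}]$. We have
$\hat f=f(t)/(1-2t)$ and $\tau(f)=f(1/2)$. So a non-zero $f=\sum a_jt^j$
is positive if and only if
\[
 f(1/2)>0\quad\text{and}\quad\sum_{j\le k}a_j2^{-j}\ge0
 \text{ for all }k.
\]

\subsection{Sierpinski gasket case}
Here $\KK_0(\F)\cong\Z[t]^3$ is the group of sequences $(x_k)$ in $\Z^3$
such that $x_k=3^ks\,(1,1,1)$ for some $s\in\Z[1/3]$ and all large $k$,
and $\beta$ is the shift. A non-zero sequence is positive if and only if
$s>0$ and no entry is negative. Moreover $\KK_1(\F)=0$.

\begin{rem}
Section 5.2 of the arXiv version of \cite{KW4} gives
$\KK_1(\F)\cong\Z^\infty$. The groups $\KK_1(\F^{(n)})\cong\KK^1(K)$ are
indeed $\Z^\infty$. The connecting maps are taken there to be the
identity. By Lemma \ref{lem:finiteK} they are $\sum_i\gamma_i^*$, which
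is locally nilpotent on $\KK^1(K)$.
\end{rem}

\subsection{A case with a fixed branch point}
Take the maps $y/2$, $y/3$ and $(1+y)/2$ on $[0,1]$. Then $B=C=\{0\}$,
and Assumption B fails. Again $\KK_0(\F)=\Z[t]$. At the point $0$,
formula \eqref{eq:rank} reads $x_n=r_n+\sum_{k<n}2^{n-1-k}r_k$. So
$f\ne0$ is positive if and only if $f(1/3)>0$ and the series
$f(t)(1-2t)/((1-t)(1-3t))$ has no negative coefficient.

\section{Decomposition rank of the cores in terms of the branch set}

A \cst-algebra $E$ has \emph{decomposition rank} $\dr E\le d$ if its
identity map is a pointwise limit of maps $\phi\circ\psi$, where $\psi$
and $\phi$ are completely positive contractions to and from a finite
dimensional algebra $D_0\oplus\dots\oplus D_d$, and $\phi$ has order zero
(preserves orthogonality) on each $D_i$. We use the following facts for
separable algebras \cite{KiW}, \cite{WZ}. The nuclear dimension satisfies
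$\dim_{\rm nuc}\le\dr$. Neither increases under quotients, both are equal
to the covering dimension in the commutative case, and both vanish
exactly on AF algebras. Order zero contractions on finite dimensional
algebras lift from quotients. By Winter's theorem \cite{Wi}, a separable
subhomogeneous algebra has $\dr E=\max_k\dim{\rm Prim}_kE$, where
${\rm Prim}_kE$ is the space of $k$-dimensional irreducible
representations.

We also use classical facts on a compact metric space $W$ with
$\dim W\le d$; see \cite{Sa}. All polyhedra are finite. The space $W$ is
an inverse limit of polyhedra of dimension at most $d$, and a map from
$W$ to a polyhedron factors through one of them up to homotopy. A map
from a closed subset of $W$ to a $(d-1)$-connected polyhedron, such as
the $d$-skeleton of a simplex, extends to $W$. A null-homotopic map from
a closed subset of any metric space to a polyhedron extends to the whole
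space.

Put $\Her_n=C_0(K\setminus C_n)\,\F\,C_0(K\setminus C_n)$. For $|u|=n$ we
have $S_uC_0(K\setminus C_n)\subset X^n$, and hence
\begin{equation}\label{eq:her}
 S_u\Her_nS_w^*\subset\F\qquad(|u|=|w|=n).
\end{equation}
A map on $C_n$ need not extend to $K$. The next lemma says that it does
extend if we replace $C(K)$ by $\F$.

\begin{lemma}\label{lem:extend}
Let $d\ge\dim B$, and if $d=0$ assume that $\gamma$ is thin. Let
$\Lambda$ be the $d$-skeleton of a simplex, $n\geq1$, and
$g:C_n\to\Lambda$ continuous. Then there is a unital $*$-homomorphism
$\theta:C(\Lambda)\to\F$ such that $\theta(f)-a\in\Her_n$ whenever
$a\in A$ extends $f\circ g$.
\end{lemma}

\begin{proof}
We may assume $C_n\neq K$. For an integer $m$ to be chosen, put
\[
 Z=C_{n+m}=C_m\cup\bigcup_{|w|=m}\gamma_w^{-1}(C_n),\qquad
 W=\bigcup_{|w|=m}\gamma_w(Z)\supset C_n .
\]
Both sets have dimension at most $d$. We shall extend $g$ to $W$. Let
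$\mathcal M$ be the space of unital $*$-homomorphisms
$C(\Lambda)\to M_{N^m}$. It is a compact semialgebraic set, hence a
polyhedron. Define $\theta^0:Z\to\mathcal M$ by
$\theta^0_y(f)=\diag(f(g(\gamma_w(y))))_{|w|=m}$.

Let $E(y)$ be the space of vectors in $X^m(y)$ that vanish at all $w$
with $\gamma_w(y)\in C_n$. For $y\notin Z$ it is all of
$\comp^{\Sigma^m}$. An element of $A_m$ that is supported on $E(y)$ at
every $y$ lies in
$C_0(K\setminus C_n)\K_mC_0(K\setminus C_n)\subset\Her_n$. It suffices to
find a \emph{null-homotopic} map $\theta:Z\to\mathcal M$ such that each
$\theta_y(f)-\theta_y^0(f)$ is supported on $E(y)$. Indeed, such a map
extends to $K$ and gives $\theta:C(\Lambda)\to A_m$. Then
$\theta(f)-a\in\Her_n$ if $a$ extends $f\circ g$ from $W$, and two
extensions from $C_n$ differ by an element of $\Her_n$. Fix a vertex $*$
of $\Lambda$.

(Case $d\ge1$.) Choose a word $u$ with $\gamma_u(K)\cap C_n=\emptyset$,
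and put $m=|u|$. Choose $\eta\in A_+$ that equals $1$ on $\gamma_u(K)$
and has support disjoint from $C_n$. Extend $g$ to $W$ so that $g=*$ on
$W\cap{\rm supp}\,\eta$. Let $\xi(y)\in E(y)$ be the normalization of the
vector $(\eta(\gamma_w(y)))_w$. On this vector $\theta^0_y$ is evaluation
at $*$. So for any continuous $k:Z\to\Lambda$ the formula
\[
 \theta_y(f)=\theta^0_y(f)+\bigl(f(k(y))-f(*)\bigr)\xi(y)\xi(y)^*
\]
defines a map $Z\to\mathcal M$ with the required support property. Move
$\xi(y)$ to the $u$-th basis vector along the normalized line segment.
This shows that $\theta$ is homotopic to $\Delta\circ(k,G)$, where
$G=(g\circ\gamma_w)_{w\ne u}$ and
$\Delta:\Lambda^{\Sigma^m}\to\mathcal M$ forms the diagonal sum of point
evaluations.

Since $\dim Z\le d$ and $\Lambda$ is $(d-1)$-connected, $G$ is homotopic
to a map from $Z$ to a finite wedge of $d$-spheres, followed by a based
map $(G_w)_{w\ne u}$. We define $k$ through the same wedge. On each
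sphere, let it represent the inverse in $\pi_d(\Lambda)$ of the product
of the classes of the $G_w$, taken in some fixed order. The restrictions
of $\Delta$ to the coordinate axes through $(*,\dots,*)$ are conjugate by
permutation matrices. They are homotopic as based maps, since the unitary
group is connected and fixes the base point. So they induce the same map
on $\pi_d$, and $\Delta\circ(k,G)$ is trivial on each sphere. Hence
$\theta$ is null-homotopic.

(Case $d=0$.) Write $\Lambda=\{*,1,\dots,l\}$. By Lemma \ref{lem:thin}
there is an open $V\supset C_n$ with $\mu(\overline V)<\kappa/(l+1)$. By
\eqref{eq:equi} we can choose $m$ with
$L^m\chi_{\overline V}\le h:=\lfloor\kappa N^m/(l+1)\rfloor$. Extend $g$
to $W$ so that $g=*$ off $V$. For $1\le j\le l$, the multiplicity
$h_j(y)$ of evaluation at $j$ in $\theta^0_y$ is locally constant and at
most $h$.

The fibers of $C_0(K\setminus\overline V)X^m$ have dimension at least
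$\kappa N^m-h\ge lh$. As $Z$ is totally disconnected, they admit $lh$
continuous orthonormal sections over $Z$. These lie in $E(y)$, and
$\theta^0_y$ is evaluation at $*$ on them. For each $j$, change this to
evaluation at $j$ on the first $h-h_j(y)$ of the $j$-th group of $h$
sections. The resulting $\theta_y$ all have the same multiplicities, so
they lie in one unitary orbit. This is a connected manifold and
$\dim Z=0$, so $\theta$ is null-homotopic.
\end{proof}

We fix a free ultrafilter $\omega$ on $\mathbb N$ and write $E_\omega$
for the norm ultrapower of $E$.

\begin{thm}\label{thm:dr}
If $\dim B\ge1$, or if $\gamma$ is thin, then
\[
 \dr\F=\dim_{\rm nuc}\F=\dim B.
\]
In the remaining case $\dr\F\le1$. In particular, the core of a thin
self-similar map is AF if and only if $B$ is totally disconnected.
\end{thm}

\begin{proof}
The quotient $\F/I_1=C(B)$ gives the lower bound. We show that
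$\dr\F\le d$ for every $d$ as in Lemma \ref{lem:extend}. Let $\G$ be a
finite subset of a finite core and $\varepsilon>0$. Since the $\gamma_i$
are contractions, we can choose $n\geq1$ so that each $T\in\G$ lies in
$\F^{(n)}$ and is within $\varepsilon$ of a constant matrix $T_0\in A_n$.

Write $C_n$ as an inverse limit of polyhedra of dimension at most $d$.
Embed the $j$-th polyhedron in the $d$-skeleton $\Lambda_j$ of a simplex,
and extend the bonding maps to maps $\Lambda_{j+1}\to\Lambda_j$. Then
$\Lambda=\varprojlim\Lambda_j$ contains $C_n$ and has dimension at most
$d$. Apply Lemma \ref{lem:extend} to each projection $C_n\to\Lambda_j$.
The resulting sequence of homomorphisms defines a unital $*$-homomorphism
$\theta:C(\Lambda)=\varinjlim C(\Lambda_j)\to\F_\omega$. By continuity,
$\theta(f)-a\in(\Her_n)_\omega$ whenever $f\in C(\Lambda)$ and $a\in A$
agree on $C_n$. Put
\[
 E=\{T\in C(\Lambda,M_{N^n})\mid T|_{C_n}\in\F^{(n)}|_{C_n}\},\qquad
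 \Theta(T)=\sum_{|u|=|w|=n}S_u\theta(T_{uw})S_w^*.
\]
By \eqref{eq:her}, $\Theta$ is a $*$-homomorphism of $E$ into
$\F_\omega$. For $T\in\G$, extend $T|_{C_n}$ to an element $T'\in E$
within $\varepsilon$ of $T_0$. Then $\|\Theta(T')-T\|\le2\varepsilon$.

The algebra $E$ is an extension of $\F^{(n)}|_{C_n}$ by
$C_0(\Lambda\setminus C_n,M_{N^n})$. By Lemma \ref{lem:series}, each
${\rm Prim}_kE$ is a finite union of locally closed sets that embed in
$\Lambda$ or in $B$. It has dimension at most $d$ by the countable sum
theorem. So $\dr\Theta(E)\le\dr E\le d$. Take an approximation
$\phi\circ\psi$ for $\Theta(E)$. Extend $\psi$ to $\F_\omega$ by
Arveson's theorem, and lift the order zero summands of $\phi$ to
sequences of order zero maps into $\F$. At a suitable index, and after
rescaling by a factor close to $1$, this gives an approximation of the
required kind for $\F$, within $5\varepsilon$ on $\G$.
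\end{proof}

\begin{exam}[a core with $\dim B=0$ that is not AF]
Let $G_1,G_2,\dots$ be disjoint open intervals in $(0,1)$ with dense
union, and $\psi(y)=\frac12{\rm dist}(y,[0,1]\setminus\bigcup_kG_k)$. The
six maps
\[
 y\mapsto\tfrac12\bigl(i+y+j\psi(y)\bigr),\qquad
 i\in\{0,1\},\ j\in\{-1,0,1\},
\]
form a self-similar map on $[0,1]$. The set $C=\psi^{-1}(0)$ is nowhere
dense, and $\dim B=0$.

We can arrange that, for each $k$, no path of length between $1$ and
$2^{k+2}$ leads from $\{0,1\}\cup\overline{G_k}$ to $\overline{G_k}$.
Indeed, consider the system defined by $G_1,\dots,G_{k-1}$ alone. Only
finitely many points are reached by such a path from $0$, from $1$ or
from themselves. Take for $G_k$ a small interval around any other point
of the first rational interval, in a fixed enumeration, that misses
$G_1,\dots,G_{k-1}$. Each of our conditions is stable under uniformly
small changes of $\psi$, so all of them hold in the limit if the lengths
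decrease fast enough.

A path of length $n$ from $0$ or $1$ now visits $\bigcup_k G_k$ at most
$\sum_kn2^{-k-2}=n/4$ times. Hence $d_n(0),d_n(1)\le(2\cdot3^{1/4})^n$.
The functional $\nu(f)=f(1)-f(0)$ satisfies $\nu(Lf)=3\nu(f)$. So
$\varphi(T)=3^{-n}\nu(\Tr T(\cdot))$, for $T\in\F^{(n)}\subset A_n$, does
not depend on $n$. By \eqref{eq:trace},
\[
 \varphi(T)=3^{-n}\nu(f_n)+\sum_{k<n}3^{-k-1}\nu((L-\tilde L)f_k).
\]
Here $|f_n|\le\|T\|d_n$ and $|(L-\tilde L)f_k|\le2\|T\|d_{k+1}$. As
$2\cdot3^{1/4}<3$, the functional $\varphi$ extends continuously to $\F$.
It is not zero on $A$. It vanishes on the projections of every
$\F^{(n)}$, because $[0,1]$ is connected, and hence on those of $\F$. So
$\F$ is not AF.
\end{exam}

\section{Dimension groups and gauge actions}

In the next four lemmas $\gamma$ is thin and $B$ is totally disconnected.
By Theorem \ref{thm:dr}, $\F$ is the closure of an increasing union of
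unital finite dimensional subalgebras $D_k$. Put $\A=\F_\omega\cap\F'$.
Elements of $\A$ commute with $S\F S^*$. It follows that
\[
 \lambda(x)=S^*xS
\]
is a unital $*$-endomorphism of $\A$ with $xS=S\lambda(x)$. Finitely many
elements of $\A$ can be represented by sequences in the AF algebras
$\F\cap D_{k(\nu)}'$, with $k(\nu)\to\infty$ along $\omega$. Hence every
unitary of a corner $q\A q$ is an exponential $\exp(ia)$ in that corner,
with $a=a^*$ and $\|a\|\le\pi$.

We use the usual diagonal arguments. Countably many polynomial relations,
with coefficients in $\O_\gamma$, that can be solved approximately by
contractions in $\F_\omega$ can be solved exactly. A solution in $\A$ can
be reindexed so that it and its image under $\lambda$ commute with a
given separable subset of $\F_\omega$.

Our aim is to show that every unitary of $\A$ is approximately of the
form $w\lambda(w)^*$. In place of cyclic Rokhlin towers we use towers
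that grow out of the branch set.

\begin{lemma}\label{lem:Q}
For each $n\geq1$ there is a projection $Q\in\A\cap(I_n)_\omega$ such
that $Qx=x$ for $x\in I_n$, $\lambda(Q)\ge Q$ and $\lambda^n(Q)=1$.
\end{lemma}

\begin{proof}
The units of $D_k\cap I_j$ are central in $D_k$ and form an approximate
unit of $I_j$, and $SI_jS^*\subset I_{j+1}$. Let $Q_j(\nu)$ be the unit
of $D_{k_j(\nu)}\cap I_j$, where $\nu\le k_1(\nu)\le\dots\le k_n(\nu)$
are chosen so that $\|(1-Q_{j+1}(\nu))SQ_j(\nu)\|<1/\nu$. We obtain
commuting projections $Q_j\in\A$ that act as units on $I_j$ and satisfy
$Q_1S=S$ and $Q_{j+1}SQ_j=SQ_j$. Their product $Q$ satisfies $QSQ=SQ$ and
$QS^n=S^n$, which gives the assertions.
\end{proof}

\begin{lemma}\label{lem:tower}
For each $M\geq1$ there are projections $R$ and $e_i$ $(i\in\Z/M)$ in
$\A$, and $s\in\A$, such that
\[
 R+\sum_ie_i=1,\qquad\lambda(e_i)\le e_{i+1},\qquad
 s^*s=R,\qquad ss^*\le e_0.
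\]
\end{lemma}

\begin{proof}
(Step 1: a tower of large trace.) Let $\sigma(x)=\sum_iS_ixS_i^*$ be the
shift on $\U$. Fix $b=\gamma_{i}(c)=\gamma_{i'}(c)$ with $i\ne i'$. The
isometry $\Omega=(S_i-S_{i'})/\sqrt2$ satisfies $\Omega^*S=0$. For
$l\ge1$ choose $w\in\Sigma^l$ with $c\in\gamma_w(K)$, and put $m=2l+3$
and
\[
 V=\Omega\Omega^*\otimes S_wS_w^*\otimes\Omega\Omega^*\otimes
 (SS^*)^{\otimes(l+1)}\in M_{N^m}\subset\U.
\]
Then $VS=0$. A shift by $j$ with $0<j<m$ moves one of the two factors
$\Omega\Omega^*$ onto a factor $SS^*$, so $V\sigma^j(V)=0$. Hence all the
$\sigma^j(V)$ commute. Choose $H\equiv1\pmod M$ so large that
$\tau(\prod_{j<H}(1-\sigma^j(V)))<1/l$. The hereditary subalgebra
$\Her_{H+m}$ has an approximate unit of projections and
$\mu(C_{H+m})=0$, so it contains a projection $g$ with $\tau(g)>1-1/l$.
Put
\[
 p_j=\sigma^j(V\sigma^m(g))\prod_{k<j}(1-\sigma^k(V))\qquad(0\le j<H).
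\]
These are orthogonal projections, and they lie in $\F$ by \eqref{eq:her}.
From $p_{j+1}=\sigma(p_j)(1-V)$ we get
\begin{equation}\label{eq:shift}
 p_0S=0,\qquad p_{j+1}S=Sp_j,\qquad\tau(p_{j+1})\le\tau(p_j).
\end{equation}

We claim that the elements $p_\phi=\sum_j\phi(j)p_j$ with $|\phi|\le1$
are asymptotically central in $\F$ as $l\to\infty$, uniformly in $\phi$.
For $a\in A$ we have $\|aV-a(b)V\|\to0$. Applying this to the functions
$a\circ\gamma_u$, we see that $a$ asymptotically commutes with
$\sigma^j(V)$ and with $p_j$ for each fixed $j$. For fixed $k$ we have
\[
 p_\phi=\sum_{j<k}\phi(j)p_j+\sigma^k(x)\prod_{j<k}(1-\sigma^j(V))
\]
with a contraction $x\in\U$, and
$\|[a,\sigma^k(x)]\|\le2\,{\rm dist}(a,M_{N^k})$. So
$\sup_\phi\|[a,p_\phi]\|\to0$. By \eqref{eq:shift},
$p_\phi S=Sp_{\phi'}$ and $S^*p_\phi=p_{\phi'}S^*$, where $\phi'$ is the
shift of $\phi$. The claim follows, since $\K_n=(ASA)^n(AS^*A)^n$.

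Put $R=1-\sum_jp_j$ and $e_i=\sum_{j\equiv-i}p_j$, with congruences
modulo $M$. Then $\tau(R)\to0$ and $\liminf\tau(e_0)\ge1/M$ as
$l\to\infty$.

(Step 2: comparison.) Fix $D=D_k$ and $\varepsilon>0$. Let $z$ run over
minimal projections of $D$, one from each simple summand. By
\eqref{eq:her} and Lemma \ref{lem:thin}, $\F$ is weakly dense in the
factor $\pi_\tau(\U)''$. So $\tau(ze_0)-\tau(z)\tau(e_0)\to0$. Fix $l$ so
large that all projections in $C^*(1,p_0,\dots,p_{H-1})$ commute with the
unit ball of $D$ up to $\varepsilon$, and that $R$ and $e_0$ are within
$\varepsilon$ of projections $R',e'\in\F\cap D'$ with
$\tau(zR')<\kappa^2\tau(ze')$ for all $z$.

Choose $\eta_z\in\Z[1/N]$ with $\tau(zR')<\kappa\eta_z$ and
$\eta_z<\kappa\tau(ze')$. By \eqref{eq:growth} there is $n\geq 1$ such
that, for all $z$, we have $N^n\eta_z\in\Z$ and
\[
 r_j([zR'])\le\kappa\eta_zN^j,\qquad \eta_zN^j\le r_j([ze'])
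 \qquad\text{on $B$, for }j\ge n.
\]
The positive class $x_z=N^n\eta_z\beta^n[1]$ has trace $\eta_z$. On $B$
we have $r_j(x_z)=0$ for $j<n$, while for $j\ge n$ the function
$r_j(x_z)=N^n\eta_zd_{j-n}$ lies between $\kappa\eta_zN^j$ and
$\eta_zN^j$. By Theorem \ref{thm:order},
\[
 [p]\le x_z\le[ze']\qquad\text{for every projection $p\in I_n$ with
 $p\le zR'$.}
\]
Since $\F$ is AF, $x_z$ is the class of a projection $q_z\le ze'$. It
lies in $I_n$, as its class vanishes in $\KK_0(\F/I_n)$, and
$p\precsim q_z$ for all $p$ as above. Take $Q$ from Lemma \ref{lem:Q} for
this $n$. The projection $zR'Q$ is represented by a sequence of such $p$,
so $zR'Q\precsim q_z\le ze'Q$. Using matrix units of $D$, we obtain
$s\in\F_\omega\cap D'$ with $s^*s=R'Q$ and $ss^*\le e'Q$.

(Step 3: extending the tower over $R(1-Q)$.) For $j\ge0$ put
\[
 \tilde R_j=\Bigl(1-\sum_{k<H-j}p_k\Bigr)\lambda^j(Q),\qquad
 \tilde e_i=\sum_{j\equiv i}(\tilde R_{j+1}-\tilde R_j).
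\]
The projections $\tilde R_j$ increase from $RQ$ to $1$ in finitely many
steps, and $\tilde R_jS=S\tilde R_{j+1}$ by \eqref{eq:shift}. Hence
$\tilde R_0+\sum\tilde e_i=1$ and $S^*\tilde e_iS\le\tilde e_{i+1}$.
Since $H\equiv1$, we have $\tilde e_0Q=e_0Q$. So $\|s^*s-\tilde R_0\|$
and $\|\tilde e_0s-s\|$ are at most $\varepsilon$. The projections $Q$
and $\lambda^{j+1}(Q)-\lambda^j(Q)$ form a finite partition of unity in
$\A$, and on each of them $\tilde R_0$ and $\tilde e_i$ agree with
projections in $C^*(1,p_0,\dots,p_{H-1})$. So $\tilde R_0$ and
$\tilde e_i$ commute with the unit ball of $D$ up to $\varepsilon$. As
$D$ and $\varepsilon$ were arbitrary, a diagonal argument finishes the
proof.
\end{proof}

In the next proof, the absorption of the remainder into a tower of height
$M+1$ is Kishimoto's idea \cite{Ki}, and the construction of a unitary
along towers is that of Herman and Ocneanu \cite{HO}. Since $R$ is not
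invariant, an error is left, which we remove in a last step.

\begin{lemma}\label{lem:stable}
For every unitary $v\in\A$ and $M\geq2$ there is a unitary $w\in\A$ with
$\|v-w\lambda(w)^*\|\le6\pi/M$.
\end{lemma}

\begin{proof}
(Step 1: two towers.) Apply Lemma \ref{lem:tower} with $MM'$ in place of
$M$. Note that $\lambda(R)\ge R$. Put
$s_i=M'^{-1/2}\sum_{k<M'}\lambda^{i+kM}(s)R$ for $0\le i<M$. Then
$s_i^*s_i=R$, $\lambda(s_i)R=s_{i+1}$ for $i<M-1$, and
$\|\lambda(s_{M-1})R-s_0\|\le2M'^{-1/2}$. Group the levels of the tower
modulo $M$ and let $M'\to\infty$. A diagonal argument gives projections
$R,e_i$ and elements $s_i$ $(i\in\Z/M)$ of $\A$ with
\[
 R+\sum e_i=1,\quad\lambda(e_i)\le e_{i+1},\quad s_i^*s_i=R,\quad
 s_is_i^*\le e_i,\quad\lambda(s_i)R=s_{i+1}.
\]
Add an index $\infty$ with $s_\infty=R$ and $\infty+1=\infty$. The
$s_is_j^*$ are matrix units of a copy $E$ of $M_{M+1}$. Let $G$ be its
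unit, and $u=\sum s_{i+1}s_i^*\in E$. We have
$\lambda(s_i)=s_{i+1}+t_i$, where $t_i=\lambda(s_i)(\lambda(R)-R)$. Since
$s_{j+1}^*t_i=R\lambda(s_j^*s_i)(\lambda(R)-R)=0$, we have $Gt_i=0$. Also
$\lambda(s_is_j^*)=s_{i+1}s_{j+1}^*+t_it_j^*$. Therefore
\[
 \lambda(G)\ge G,\qquad\lambda(x)G=G\lambda(x)=uxu^*\quad(x\in E).
\]
The eigenvalues of $u$ are $\exp(2\pi ik/M)$, $0\le k\le M$. So $u$ is
within $2\pi/M$ of a unitary $u'\in E$ whose eigenvalues are all the
$(M+1)$-th roots of unity. There are projections $g_j\in E$,
$j\in\Z/(M+1)$, with sum $G$ and $u'g_ju'^*=g_{j+1}$. The projections
$f_i=e_i-s_is_i^*=e_i(1-G)$, $i\in\Z/M$, have sum $1-G$ and satisfy
$\lambda(f_i)\le f_{i+1}$.

(Step 2: solving along the towers.) The assertion for $v$ is equivalent
to the assertion for $w^*v\lambda(w)$, for any unitary $w\in\A$. Taking
$w=v$ replaces $v$ by $\lambda(v)$. So we may assume that $v$ is the
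image of a unitary under $\lambda^{M+1}$. Put
$v_j=v\lambda(v)\cdots\lambda^{j-1}(v)$. For $h=M,M+1$ we can then write
$v_h=\lambda^h(\exp(ia_h))$ with $a_h=a_h^*$ and $\|a_h\|\le\pi$. The
unitaries $c^h_j=v_j\lambda^j(\exp(-ija_h/h))$, $0\le j\le h$, satisfy
\[
 c^h_0=c^h_h=1,\qquad\|v\lambda(c^h_j)-c^h_{j+1}\|\le\pi/h.
\]
Choose the elements of Step 1 so that they and their images under
$\lambda$ commute with $v$, $c^h_j$ and $\lambda(c^h_j)$. Put
\[
 w_1=\sum_ic^M_if_i+\sum_jc^{M+1}_jg_j.
\]
The unitaries $w_1$ and $v\lambda(w_1)$ commute with $G$ and with each
$\lambda(f_i)$. On $\lambda(f_i)$ they are equal to $c^M_{i+1}$ and
$v\lambda(c^M_i)$, which differ by at most $\pi/M$. On $G$ we have
$v\lambda(w_1)G=u\bigl(\sum_jv\lambda(c_j^{M+1})g_j\bigr)u^*$, which is
within $5\pi/M$ of $w_1G$. The remaining part of the unit is
$q=\lambda(G)-G$. Hence
\[
 \|w_1^*v\lambda(w_1)-\exp(ia)\|\le5\pi/M
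\]
for some self-adjoint $a\in q\A q$ with $\|a\|\le\pi$.

(Step 3: removing the error.) The projections
$\lambda^j(q)=\lambda^{j+1}(G)-\lambda^j(G)$ are mutually orthogonal. So
$w_2=\exp\bigl(i\sum_{j<M}(1-j/M)\lambda^j(a)\bigr)$ satisfies
\[
 w_2\lambda(w_2)^*=\exp\Bigl(ia-\frac iM\sum_{j=1}^M\lambda^j(a)\Bigr),
\]
which is within $\pi/M$ of $\exp(ia)$. Take $w=w_1w_2$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $T\in\O_\gamma$ be an isometry of degree one, $\mathcal E\subset\F$
finite and $\varepsilon>0$. There are a finite $\G\subset\F$ and
$\delta>0$ with the following property. If $T'\in\O_\gamma$ is an
isometry of degree one with $\|T'aT'^*-TaT^*\|<\delta$ for $a\in\G$, then
there is a unitary $w\in\F$ with $\|T'-wTw^*\|<\varepsilon$ and
$\|[w,a]\|<\varepsilon$ for $a\in\mathcal E$.
\end{lemma}

\begin{proof}
Otherwise a sequence of counterexamples defines an isometry
$T'\in(\O_\gamma)_\omega$ with $T'aT'^*=TaT^*$ for all $a\in\F$. Then
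$v=T^*T'$ is a unitary in $\A$, and $T'=Tv$. Since $T\in\F S$, we have
$wTw^*=T\lambda(w)w^*$ for $w\in\A$. Lemma \ref{lem:stable}, applied to
$v^*$, gives a unitary $w\in\A$ with $\|T'-wTw^*\|<\varepsilon$. Lifting
$w$ to a sequence of unitaries, we reach a contradiction.
\end{proof}

\begin{thm}\label{thm:class}
Let $\gamma$ and $\gamma'$ be thin self-similar maps with totally
disconnected branch sets; for example, any two with finite branch sets.
Every isomorphism of their dimension groups that preserves $[1]$ is
induced by a gauge-equivariant isomorphism $\O_\gamma\to\O_{\gamma'}$.
Hence the dimension group with the class of the unit is a complete
invariant for the gauge action up to conjugacy.
\end{thm}

\begin{proof}
We follow the intertwining argument of Evans and Kishimoto \cite{EK}. The
cores are AF by Theorem \ref{thm:dr}. By Elliott's theorem \cite{El}, the
given isomorphism lifts to the cores. So we may assume that both are
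equal to $\F$ and that the two canonical endomorphisms of $\KK_0(\F)$
agree. Then, for any two isometries of degree one in $\O_\gamma$ or
$\O_{\gamma'}$, the endomorphisms of the AF algebra $\F$ that they
implement are approximately unitarily equivalent.

Let $(a_i)$ be dense in the unit ball of $\F$. We construct isometries
$T_n$ of degree one, in $\O_\gamma$ for even $n$ and in $\O_{\gamma'}$
for odd $n$, and unitaries $W_n\in\F$. Start with $T_0=S$ and
$W_0=W_1=1$. Given $T_n$ and $W_n$, take $(\G_n,\delta_n)$ from Lemma
\ref{lem:perturb} for $T_n$, $\varepsilon=2^{-n}$ and
$\mathcal E_n=\{a_i,W_na_iW_n^*\mid i\le n\}$. We may assume that
$\G_n\supset\G_{n-1}\cup\mathcal E_n$ and $\delta_n\le\delta_{n-1}/2$.
Choose $T_{n+1}$ in the other algebra with
\[
 \|\Ad T_{n+1}(a)-\Ad T_n(a)\|<\delta_n/2\qquad(a\in\G_n).
\]
If $n\ge1$, then $\Ad T_{n+1}$ is within $\delta_{n-1}$ of $\Ad T_{n-1}$
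on $\G_{n-1}$. So there is a unitary $w\in\F$ that commutes with
$\mathcal E_{n-1}$ up to $2^{1-n}$ and satisfies
$\|T_{n+1}-wT_{n-1}w^*\|<2^{1-n}$. Put $W_{n+1}=wW_{n-1}$.

Along even $n$, the isometries $W_n^*T_nW_n$ converge in norm to an
isometry $T\in\O_\gamma$ of degree one. By the choice of $\mathcal E_n$,
the maps $\Ad W_n$ and $\Ad W_n^*$ converge pointwise to an approximately
inner automorphism $\Phi_0$ of $\F$ and its inverse. Odd $n$ give
$T'\in\O_{\gamma'}$ and $\Phi_1$ in the same way. Since
$\Ad T_{n+1}-\Ad T_n\to0$ pointwise,
\[
 \Phi_0\circ\Ad T\circ\Phi_0^{-1}=\lim_n\Ad T_n
 =\Phi_1\circ\Ad T'\circ\Phi_1^{-1}.
\]
So $\Phi=\Phi_1^{-1}\Phi_0$ satisfies $\Phi\circ\Ad T=\Ad T'\circ\Phi$,
and it is the identity on $\KK_0(\F)$.

Consider the universal \cst-algebra generated by a unital copy of $\F$
and an isometry implementing $\Ad T$. The range of $\Ad T$ is the whole
corner $TT^*\F TT^*$, so the fixed point algebra of its gauge action is
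$\F$. Its canonical map to $\O_\gamma$ is therefore injective. The map is
onto, because $S=(ST^*)T$. The same holds for $T'$ and $\O_{\gamma'}$.
Hence $\Phi$ and $T\mapsto T'$ define the required isomorphism.

Conversely, a gauge-equivariant isomorphism preserves the core and the
isometries of degree one, hence the dimension group.
\end{proof}

\begin{cor}
Let $\gamma$ and $\gamma'$ consist of $N$ and $N'$ maps. Suppose that
their branch sets $B$ and $B'$ are totally disconnected and disjoint from
the respective postcritical sets, as is the case under Assumption B. Then
the following are equivalent:
\begin{enumerate}
\item $N=N'$, and $B$ is homeomorphic to $B'$;
\item the dimension groups are isomorphic by a map preserving $[1]$;
\item the gauge actions on $\O_\gamma$ and $\O_{\gamma'}$ are conjugate;
\item the cores $\F_\gamma$ and $\F_{\gamma'}$ are isomorphic.
\end{enumerate}
\end{cor}

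\begin{proof}
Both maps are thin by Lemma \ref{lem:thin}. Theorems \ref{thm:K} and
\ref{thm:order} give (1)$\Rightarrow$(2), Theorem \ref{thm:class} gives
(2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. By Theorem
\ref{thm:order} we have $(N^n-1)\beta^n[1]\le[1]$. So a finite
dimensional representation of $\F_\gamma$ kills $S^nS^{*n}$, and hence
$I_n$, for large $n$. By Lemma \ref{lem:series}, $B$ is the space of
characters of $\F_\gamma$, and $N$ is the least dimension greater than
one of an irreducible representation. This gives (4)$\Rightarrow$(1).
\end{proof}

\begin{exam}[total disconnectedness is needed]
Fix an irrational $\xi\in(0,1)$. On $[0,1]^2$ take the four maps
$(x,y)\mapsto((x+i)/2,(y+j)/2)$ with $i,j\in\{0,1\}$, and add as a fifth
map either
\[
 (x,y)\mapsto\Bigl(\frac{x+\xi}4,\frac{y+\xi}4\Bigr)\qquad\text{or}\qquad
 (x,y)\mapsto\Bigl(\frac{x+\xi}4,\frac y2\Bigr).
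\]
The branch set is the point $(\xi/2,\xi/2)$ in the first case and the
segment $\{\xi/2\}\times[0,1]$ in the second. For $b\in B$ and $|w|\ge1$,
the first coordinate of $\gamma_w(b)$ is $r+r'\xi$ with rational $r,r'$
and $r'<1/2$. So $B\cap P=\emptyset$ in both cases. By Theorems
\ref{thm:K} and \ref{thm:order}, the two dimension groups are isomorphic
by a map preserving $[1]$. By Theorem \ref{thm:dr}, the first core is AF
and the second is not.
\end{exam}

\end{document}
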